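\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\title[Unique continuation from a curve]{Unique continuation from a curve for higher order parabolic equations: the sharp vanishing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the inequality $|\partial_tu+(-\Delta_x)^mu|\leq M\sum_{|\alpha|\leq[3m/2]}|\partial_x^\alpha u|$ in a connected cylinder of $\R^{1+n}$, where $m\geq2$. We prove that the $L^2$ norm of a nonzero solution on the tube of radius $r$ around a Lipschitz curve $x=z(t)$ is at least $\exp(-Cr^{-\gamma_m})$, where $\gamma_m=1/\sin\frac{\pi}{2m}-1$. When $n\geq2$, this rate is attained for an equation with a smooth real potential. The lower bound also holds with variable coefficients, and it implies local unique continuation through every non-characteristic hypersurface. We also show that for $n\geq2$ the order $[3m/2]$ cannot be raised, and that the local result fails for higher order Schr\"odinger equations.
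\end{abstract}

\maketitle

\section{Introduction}

Let $m\geq2$ and $n\geq1$ be integers. In an open set $X\subset\R^{1+n}$, consider the parabolic operator
\begin{equation*}
P=\partial_t+L^m,\qquad L=-\sum_{j,k}a_{jk}(t,x)\partial_{x_j}\partial_{x_k}+\sum_jb_j(t,x)\partial_{x_j}+b_0(t,x).
\end{equation*}
We assume that $(a_{jk})$ is real, symmetric and positive definite, and that the coefficients of $L$ and all their $x$-derivatives are locally Lipschitz in $(t,x)$. The model case is $P_p=\partial_t+(-\Delta_x)^m$. We study how fast a solution of
\begin{equation}\label{ineq}
|Pu|\leq M\sum_{|\alpha|\leq[\frac{3m}{2}]}|\partial_x^\alpha u|
\end{equation}
can vanish along a curve. A solution is a complex valued function with $\partial_x^\alpha u\in L^2_{\rm loc}(X)$ for $|\alpha|<2m$ and $Pu\in L^2_{\rm loc}(X)$, for which \eqref{ineq} holds almost everywhere. The answer is given by the exponent
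\begin{equation*}
\gamma_m=\frac{1}{\sin\frac{\pi}{2m}}-1.
\end{equation*}
For instance, $\gamma_2=\sqrt2-1$ and $\gamma_3=1$. We prove a lower bound and a matching example.

\begin{theorem}\label{thm1}
Let $X=I\times G$, where $I$ is an open interval and $G\subset\R^n$ is open and connected, and let $z:I\to G$ be Lipschitz. If $u\not\equiv0$ is a solution of \eqref{ineq} in $X$, then there is $C>0$ such that
\begin{equation}\label{lower}
\|u\|_{L^2(\{(t,x)\in X;\ |x-z(t)|<r\})}\geq\exp(-Cr^{-\gamma_m}),\qquad0<r\leq1.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\geq2$. For every $K>0$ there are real valued $u,V\in C^\infty(\R^{1+n})$, with $V$ and all its derivatives bounded, such that $P_pu=Vu$, $u(t,\cdot)\not\equiv0$ for every $t$, and
\begin{equation*}
|u(t,x)|\leq\exp(-K|x|^{-\gamma_m}),\qquad t\in\R,\ 0<|x|\leq1.
\end{equation*}
\end{theorem}

Thus a solution is zero if its norm on the tube of radius $r$ is $O(\exp(-Kr^{-\gamma_m}))$ for every $K$, and when $n\geq2$ no single value of $K$ is enough.

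Our starting point is the work of Huang \cite{H}. For $P=P_p$ and the slab
\begin{equation}\label{slab}
X=\{(t,x)\in\R^{1+n};\ |t|<A,\ |x_n|<B\},
\end{equation}
Theorem 1.1 of \cite{H} says that a solution of \eqref{ineq} which vanishes for $x_n>0$ is zero, provided that $\partial_x^\alpha u\in L^2(X)$ for $|\alpha|<2m$. Both hypotheses are global in $x'=(x_1,\dots,x_{n-1})$. The local result \cite[Proposition 5.1]{H} needs vanishing on one side of a saddle shaped surface. Theorem \ref{thm1} keeps the same lower order terms, removes the global and the geometric hypotheses, allows variable coefficients, and replaces the half space by a curve. In particular it gives local unique continuation through every non-characteristic $C^1$ hypersurface (Corollary \ref{cor}). For $n\geq2$, the order $[\frac{3m}2]$ cannot be raised even in the setting of \cite{H} (Proposition \ref{proporder}).

Continuation from open sets has a longer history. For $n=1$ it was proved by Isakov \cite{I}, with lower order terms of all orders below $2m$. For second order equations we refer to Saut and Scheurer \cite{SS}, where a higher order version is also stated; see the discussion in \cite[Section 5]{H}. For fourth order operators in several space dimensions, Carleman estimates with weights that are regular in $x$ were proved by Guerrero and Kassab \cite{GK}; see also \cite{CFT}.

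The closest predecessor of Theorem \ref{thm1} is the second order result of Vessella \cite{V}, for which vanishing of infinite order along a segment parallel to the time axis is sufficient. Still less is needed in that case, see \cite{EF,KT}. Vanishing of infinite order is also sufficient for time independent solutions of \eqref{ineq} with $P=P_p$, by Lin's strengthening \cite{L} of a theorem of Protter \cite{P}; see \cite{LNW} for a quantitative form. Theorem \ref{thm2} shows that the natural common extension of the results of Vessella and Lin is false, and Theorem \ref{thm1} supplies the correct substitute. We know of no earlier result on the rate of vanishing along a curve for \eqref{ineq} when $m,n\geq2$.

Theorem 1.2 of \cite{H} is a hyperplane theorem for the Schr\"odinger operator $P_s=i^{-1}\partial_t+(-\Delta_x)^m$. In contrast with the parabolic case, for $n\geq2$ it cannot be localized (Proposition \ref{propschr}). Nor can one admit all derivatives of order $2m-1$ when $m=1,2$ (Proposition \ref{proporder}).

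We now describe the proofs. As explained in \cite{H}, a Carleman estimate for $P_p$ loses too many derivatives to absorb the generic errors of order $2m-1$ that a curved weight produces. We avoid these errors by an exact factorization. After freezing the coefficients in time and taking the Fourier transform in $t$, the operator becomes
\begin{equation}\label{factor}
i\eta+L^m=\prod_{j=1}^m(L-\lambda_j),\qquad\lambda_j^m=-i\eta .
\end{equation}
All the roots lie in the sector
\begin{equation*}
\Sigma=\{se^{i\psi};\ s\geq0,\ \theta\leq|\psi|\leq\pi\},\qquad\theta=\frac{\pi}{2m}.
\end{equation*}
The distance from $1$ to $\Sigma$ is $\sin\theta$. For this reason, a radial weight is pseudoconvex for all $-\Delta_x-\lambda$, $\lambda\in\Sigma$, once its radial convexity exceeds its tangential concavity by the factor $1/\sin\theta$. For $|x|^{-\gamma}$ this factor is $1+\gamma$, which explains $\gamma_m$. We prove a second order estimate at this limiting exponent, uniformly in $\lambda$, and iterate it. For Theorem \ref{thm2} we glue together separated solutions of $P_pU=0$. Each is used only near the radius where the pseudoconvexity of $|x|^{-\gamma_m}$ degenerates for it.

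Several ingredients have known origins. Iteration of second order estimates is standard for elliptic operators \cite{P,L,CK}. Weights of the form $\exp(\tau|x|^{-\gamma})$ were used in \cite{CGT,CK} for elliptic operators with complex coefficients, where strong uniqueness can fail by Alinhac's examples \cite{A}. Our treatment of the time cutoff follows \cite{V}. Gluing exact solutions of increasing frequency is the method of Pli\'s \cite{Pl} and Meshkov \cite{M}; see also \cite{Z}.

Section \ref{sec2} contains the auxiliary lemmas, and Section \ref{sec3} the Carleman estimates. The two theorems are proved in Section \ref{sec4}. Section \ref{sec5} treats hypersurfaces, the lower order terms and the Schr\"odinger operator.

Throughout, $[\,\cdot\,]$ is the integer part, $\gamma=\gamma_m$, and $B_R$ is the ball of radius $R$ centered at $0\in\R^n$. Norms without subscript are $L^2$ norms. The positive constants $c,C$ may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$.

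\section{Preliminaries}\label{sec2}

We call $L$ \emph{normalized} if it is defined and uniformly elliptic on $\R\times B_{R_0}$ for some $R_0\leq1$, its coefficients and each of their $x$-derivatives are bounded and uniformly Lipschitz there, and
\begin{equation*}
a_{jk}(t,0)=\delta_{jk},\qquad t\in\R.
\end{equation*}
A constant is \emph{structural} if it depends only on $m,n,R_0$ and these bounds. Every solution of \eqref{ineq} satisfies an equation $\widetilde Pu=0$, where
\begin{equation}\label{Ptilde}
\widetilde P=P+\sum_{|\alpha|\leq[\frac{3m}2]}V_\alpha(t,x)\partial_x^\alpha,\qquad|V_\alpha|\leq M,
\end{equation}
with measurable $V_\alpha$. We use the classical interior $L^2$ theory of parabolic equations in the following form. The estimate is standard (see for example \cite{DK}), and the regularity statement follows from it by mollifying in $x$ and using Friedrichs' lemma.

\begin{lemma}\label{lemreg}
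If $\partial_x^\alpha u\in L^2_{\rm loc}$ for $|\alpha|<2m$ and $Pu\in L^2_{\rm loc}$, then $\partial_tu,\partial_x^\alpha u\in L^2_{\rm loc}$ for $|\alpha|\leq2m$. Let $L$ be normalized, and let $Q_\rho=\{|t-t_0|<\rho^{2m},\ |x-x_0|<\rho\}$. If $Q_{2\rho}\subset\R\times B_{R_0}$ lies in the domain of $u$, then
\begin{equation}\label{interior}
\sum_{|\alpha|\leq2m}\rho^{|\alpha|}\|\partial_x^\alpha u\|_{L^2(Q_\rho)}\leq C\big(\rho^{2m}\|\widetilde Pu\|_{L^2(Q_{2\rho})}+\|u\|_{L^2(Q_{2\rho})}\big),
\end{equation}
where $C$ depends only on $M$ and structural constants.
\end{lemma}

In the next lemma, gradients, Hessians, lengths and integrals refer to a smooth Riemannian metric $g$ on an open set. The first inequality is the usual commutator estimate. The second is where the sector $\Sigma$ enters.

\begin{lemma}\label{lemid}
Let $\phi$ be real and smooth with $\mu=|\nabla\phi|>0$, and let $\partial_\nu$ be the derivative along $\nu=\nabla\phi/\mu$. For $v\in C_c^\infty$ and $\lambda\in\Sigma$, put
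\begin{equation*}
f=e^\phi(\Delta_g+\lambda)(e^{-\phi}v),\qquad E_1=|\partial_\nu v|^2+\mu^2|v|^2,\qquad E_2=|\nabla v|^2-|\partial_\nu v|^2 .
\end{equation*}
Then
\begin{equation}\label{comm}
\int|f|^2\geq4\int\big(\Hess\phi(\nabla v,\nabla\bar v)+\Hess\phi(\nabla\phi,\nabla\phi)|v|^2\big)-\int(\Delta_g^2\phi)|v|^2,
\end{equation}
and for every smooth $h\geq0$,
\begin{equation}\label{sector}
\sin\theta\int hE_2\leq\int hE_1+\int h|f||v|+\int|\nabla h|\,(|\nabla v|+\mu|v|)\,|v| .
\end{equation}
\end{lemma}

\begin{proof}
Extend the metric $\langle\cdot,\cdot\rangle$ bilinearly. We have $f=Sv+Av+\lambda v$, where $S=\Delta_g+\mu^2$ is symmetric and $A=-2\langle\nabla\phi,\nabla\cdot\rangle-\Delta_g\phi$ is antisymmetric. Hence
\begin{equation*}
\int|f|^2\geq2\re\int(S+\re\lambda)v\;\overline{(A+i\im\lambda)v}=2\re\int Sv\,\overline{Av}.
\end{equation*}
Integration by parts gives
\begin{align*}
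2\re\int\Delta_gv\,\overline{Av}&=4\int\Hess\phi(\nabla v,\nabla\bar v)-\int(\Delta_g^2\phi)|v|^2,\\
2\re\int\mu^2v\,\overline{Av}&=2\int\langle\nabla\phi,\nabla\mu^2\rangle|v|^2=4\int\Hess\phi(\nabla\phi,\nabla\phi)|v|^2 .
\end{align*}
This proves \eqref{comm}. Another integration by parts gives
\begin{equation}\label{energy}
-\int hf\bar v=\int h\big(E_2+Y-\lambda|v|^2\big)+\int\langle\nabla h,\nabla v-v\nabla\phi\rangle\bar v,
\end{equation}
where $Y=|\partial_\nu v|^2-\mu^2|v|^2+2i\mu\im(\bar v\,\partial_\nu v)$ satisfies $|Y|\leq E_1$. Since $\lambda\in\Sigma$, one of the unit numbers $\zeta=\sin\theta\pm i\cos\theta$ has $\re(\zeta\lambda)\leq0$. Multiplying \eqref{energy} by this $\zeta$ and taking real parts yields \eqref{sector}.
\end{proof}

The remaining two lemmas are needed only for the counterexamples.

\begin{lemma}\label{lemode}
Let $W$ be a smooth complex function on a compact interval $J$, and suppose that $\re W>\Lambda$ and $|W'|\leq\Lambda\re W$ for some constant $\Lambda>0$. For either choice of sign, the equation $f''=W^2f$ has a solution without zeros in $J$ such that $|f'/f\pm W|\leq\Lambda$.
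\end{lemma}

\begin{proof}
By reflection we may take the plus sign. Prescribe $f=1$ and $f'=-W$ at the right endpoint. Then $\zeta=f'/f+W$ vanishes there, and $\zeta'=2W\zeta-\zeta^2+W'$ as long as $f\neq0$. At a point where $|\zeta|=\Lambda$ we would have
\begin{equation*}
\tfrac12(|\zeta|^2)'\geq\Lambda^2(\re W-\Lambda)>0 .
\end{equation*}
So $|\zeta|$ cannot reach $\Lambda$ as we move to the left. In particular $f'/f$ stays bounded, and $f$ has no zero.
\end{proof}

Consider a sequence of smooth functions $g_k(t,x)$, each defined on its own open set. We call it \emph{moderate} if, for each $\alpha$, $\sup|\partial_{t,x}^\alpha g_k|$ grows at most polynomially in $k$. We call it \emph{negligible} if each of these suprema decays faster than all powers of $k$. The product of a moderate and a negligible sequence is negligible. If $\nabla_{t,x}g_k/g_k$ is moderate, then so is every $\partial_{t,x}^\alpha g_k/g_k$. We put
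\begin{equation*}
\beta_k=1+k^{-1/2}.
\end{equation*}

\begin{lemma}\label{lemglue}
Let $\mathcal P$ be a differential operator in $(t,x)$ with constant coefficients, and let $\xi(x)>0$ be smooth on an open set. Suppose that the restrictions of $\xi$ to the sets $\Omega_k=\R\times\{(k-1)^3<\xi<(k+1)^3\}$ are moderate. Suppose that for large $k$ there are smooth solutions of $\mathcal PU_k=0$ in $\Omega_k$, without zeros, such that $\nabla_{t,x}U_k/U_k$ is moderate and
\begin{equation}\label{size}
\log|U_k|=-a\beta_k\xi+O(1)
\end{equation}
uniformly in $k$, where $a>0$ is fixed. Then for every large $k_0$ there are constants $0<c_k\leq1$ and a smooth function $U$ on $\R\times\{\xi>(k_0-1)^3\}$ with the following properties.
\begin{itemize}
\item[(i)] $U=U_{k_0}$ where $\xi\leq k_0^3$, and every derivative of $U$, including $U$ itself, is $O(e^{-a\xi/2})$.
\item[(ii)] $\mathcal PU=0$ outside the sets $\R\times\{|\xi-k^3|\leq k^2/2\}$, $k\geq k_0$.
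\item[(iii)] On the disjoint sets $S_k=\R\times\{|\xi-k^3|<k^2\}$, $k\geq k_0$, the functions $U/(c_kU_k)-1$ and $\mathcal PU/(c_kU_k)$ are negligible, with bounds independent of $k_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi_k=(k+\frac12)^3$, $c_{k_0}=1$ and $c_{k+1}=c_k\exp(-a(\beta_k-\beta_{k+1})\xi_k)$. By \eqref{size},
\begin{equation*}
\Big|\frac{c_{k+1}U_{k+1}}{c_kU_k}\Big|\asymp\exp\big(a(\beta_k-\beta_{k+1})(\xi-\xi_k)\big)\quad\text{in }\Omega_k\cap\Omega_{k+1}.
\end{equation*}
Here $\beta_k-\beta_{k+1}\asymp k^{-3/2}$, and on $S_k$ we have $\xi_{k-1}+k^2/4\leq\xi\leq\xi_k-k^2/4$. So the quotients $c_{k\pm1}U_{k\pm1}/(c_kU_k)$ are $O(e^{-c\sqrt k})$ on $S_k\cap\Omega_{k\pm1}$. Their logarithmic derivatives are moderate, hence the quotients are negligible.

Take a smooth $\psi$ with $\psi=0$ on $(-\infty,\frac14]$ and $\psi=1$ on $[\frac12,\infty)$, and define
\begin{equation*}
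U=\sum_{k\geq k_0}\psi\Big(\frac{\xi-(k-1)^3}{(k-1)^2}\Big)\,\psi\Big(\frac{(k+1)^3-\xi}{(k+1)^2}\Big)\,c_kU_k,
\end{equation*}
where the first cutoff is omitted for $k=k_0$. The cutoffs are moderate, and $c_k|U_k|\leq Ce^{-a\xi}$. This gives (i). They are locally constant outside the sets listed in (ii), which gives (ii). On $S_k$, both cutoffs of the $k$-th term equal $1$, and only the two adjacent terms can also be present. Thus $U=c_kU_k(1+g_k)$ with $g_k$ negligible. Since $\mathcal PU=c_k\mathcal P(U_kg_k)$ there, (iii) follows.
\end{proof}

\section{Carleman estimates}\label{sec3}

In this section $L$ is normalized, $r=|x|\in(0,1]$ and $\tau\geq1$. Note that $\gamma\geq\sqrt2-1>\frac13$. Our weight is
\begin{equation*}
\phi(x)=\tau\varphi(r),\qquad\varphi(r)=r^{-\gamma}-r^{\frac13-\gamma}.
\end{equation*}
The second term supplies the extra convexity needed at the limiting exponent. Indeed,
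\begin{equation}\label{phi}
\tfrac13r^{-\gamma}\leq-r\varphi'\leq\gamma r^{-\gamma},\qquad r^2\varphi''+(1+\gamma)r\varphi'=\tfrac13(\gamma-\tfrac13)r^{\frac13-\gamma}.
\end{equation}
We also put
\begin{equation*}
N=\tau r^{-\gamma},\qquad\rho=r/N,\qquad\Theta=r^{-11/6}N^{3/2}.
\end{equation*}
Then $0\leq\phi\leq N$ and $\rho\leq1$. Since $r^{1/3}N\geq\tau$, we have
\begin{equation}\label{sizes}
N\leq\tau^{-1/2}\Theta,\qquad\tau^{1/2}N^{-1}\leq\Theta\rho^2\leq1,\qquad\Theta\rho^{3/2}=r^{-1/3}.
\end{equation}
A smooth function $\omega>0$ on $B_1\setminus\{0\}$ is called \emph{$K$-admissible} if $|\partial^\alpha\omega|\leq Kr^{-|\alpha|}\omega$ for $|\alpha|=1,2$. We write $L_s$ for $L$ with its coefficients frozen at $t=s$. The first estimate concerns a single factor in \eqref{factor}.

\begin{lemma}\label{lemsecond}
There are structural constants $R_1,C>0$ with the following property. For each $K$ there is $\tau_0$, depending only on $K$ and structural constants, such that
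\begin{equation}\label{second}
\|\omega\Theta e^\phi u\|\leq C\|\omega e^\phi(L_s-\lambda)u\|,\qquad u\in C_c^\infty(B_{R_1}\setminus\{0\}),
\end{equation}
for all $\tau\geq\tau_0$, $s\in\R$, $\lambda\in\Sigma$ and all $K$-admissible $\omega$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemid} with $g=(a_{jk}(s,\cdot))^{-1}$ and $v=\omega e^\phi u$. The Riemannian measure is comparable to Lebesgue measure. Put $E=E_1+E_2$, $w=\tau|\varphi'|/r$ and $p=r\varphi''/|\varphi'|$. By \eqref{phi},
\begin{equation*}
\mu\asymp N/r,\qquad w\asymp N/r^2\asymp\mu^2/N,\qquad1+\gamma+cr^{1/3}\leq p\leq C.
\end{equation*}
The Euclidean Hessian of $\phi$ has the eigenvalue $pw$ in the radial direction and $-w$ in the tangential directions. We have $g_{jk}=\delta_{jk}+O(r)$ and $\nu=-x/r+O(r)$, and the Christoffel symbols contribute $O(\tau|\varphi'|)=O(rw)$ to the Riemannian Hessian. Therefore
\begin{equation*}
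\Hess\phi(\nabla v,\nabla\bar v)+\Hess\phi(\nabla\phi,\nabla\phi)|v|^2=w\big(pE_1-E_2+O(r)E\big).
\end{equation*}
Moreover $|\Delta_g^2\phi|\leq CNr^{-4}\leq Cw\mu^2N^{-2}$. Writing
\begin{equation*}
\mathcal R=\int|f|^2+\int w(r+N^{-1})E,
\end{equation*}
we obtain from \eqref{comm} that
\begin{equation}\label{a}
c\int r^{1/3}wE_1+(1+\gamma)\int wE_1-\int wE_2\leq C\mathcal R.
\end{equation}

Next let $h=w$ or $h=r^{1/3}w$. Then $h^2\leq Cw\mu^2/N$ and $|\nabla h|\leq Cw\mu/N$, so the last two terms of \eqref{sector} are at most $C\mathcal R$. Since $1/\sin\theta=1+\gamma$, we get
\begin{equation}\label{b}
\int hE_2\leq(1+\gamma)\int hE_1+C\mathcal R.
\end{equation}
Adding \eqref{a} and \eqref{b} with $h=w$ gives $\int r^{1/3}wE_1\leq C\mathcal R$. Then \eqref{b} with $h=r^{1/3}w$ gives
\begin{equation}\label{c}
\int r^{1/3}wE\leq C\mathcal R.
\end{equation}

The operator $L_s+\Delta_g$ has order one and bounded coefficients, and $\omega$ is admissible. Hence
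\begin{equation*}
|f+\omega e^\phi(L_s-\lambda)u|^2\leq C_Kr^{-2}E\leq C_KwN^{-1}E.
\end{equation*}
In $B_{R_1}$ we have $r\leq R_1^{2/3}r^{1/3}$ and $N^{-1}\leq\tau^{-1}r^{1/3}$. So \eqref{c} implies
\begin{equation*}
\int r^{1/3}wE\leq C\|\omega e^\phi(L_s-\lambda)u\|^2+\big(CR_1^{2/3}+C_K\tau^{-1}\big)\int r^{1/3}wE .
\end{equation*}
The last term is absorbed when $R_1$ is small and $\tau$ is large. As $r^{1/3}w\mu^2\asymp\Theta^2$, this proves \eqref{second}.
\end{proof}

We now pass to the parabolic operator. The length of the time intervals on which the coefficients may be frozen depends on $r$. The free weight $\omega$ lets us handle this without cutoffs in $x$.

\begin{lemma}\label{lemcarl}
There are $R,C,\tau_0>0$, depending only on $M$ and structural constants, such that for $\widetilde P$ as in \eqref{Ptilde} and $\tau\geq\tau_0$,
\begin{equation}\label{carl}
\sum_{|\alpha|\leq2m}\|\Theta^m\rho^{|\alpha|}e^\phi\partial_x^\alpha u\|\leq C\|e^\phi\widetilde Pu\|
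\end{equation}
whenever $u$ has compact support in $\R\times(B_R\setminus\{0\})$ and $\partial_tu,\partial_x^\alpha u\in L^2$ for $|\alpha|\leq2m$.
\end{lemma}

\begin{proof}
By density we may assume that $u$ is smooth. Let $R\leq\min\{R_1,R_0/3\}$, and denote the left hand side of \eqref{carl} by $\mathcal S$. Put $F(y)=(y+y^{-1})^{-2}$ and $\omega_h=F(hN^m)$ for $h>0$. The functions $\omega_h\Theta^j$, $0\leq j<m$, are $K$-admissible with $K$ independent of $h$ and $\tau$. We take the Fourier transform in $t$, use \eqref{factor} for $L_s$, and apply Lemma \ref{lemsecond} successively with these $m$ weights. By Plancherel's theorem,
\begin{equation}\label{frozen}
\|\omega_h\Theta^me^\phi u\|\leq C\|\omega_he^\phi(\partial_t+L_s^m)u\|,\qquad s\in\R,\ h>0.
\end{equation}

Choose a real $\psi\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\psi(t-l)^2=1$, and let $\psi_l(t)=\psi(t/h-l)$. Then
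\begin{equation*}
(\partial_t+L_{lh}^m)(\psi_lu)=\psi_lPu+\psi_l'u+\psi_l(L_{lh}^m-L^m)u,
\end{equation*}
and the coefficients of $L_{lh}^m-L^m$ are $O(h)$ on $\supp\psi_l$. Applying \eqref{frozen} to $\psi_lu$ with $s=lh$ and summing the squares, we find
\begin{equation*}
\|\omega_h\Theta^me^\phi u\|^2\leq C\Big(\|\omega_he^\phi Pu\|^2+h^{-2}\|\omega_he^\phi u\|^2+h^2\sum_{|\alpha|\leq2m}\|\omega_he^\phi\partial_x^\alpha u\|^2\Big).
\end{equation*}
We integrate this over $(0,\infty)$ with respect to $dh/h$. For $j=0,\pm2$, the integral $\int_0^\infty\omega_h^2h^j\,dh/h$ is a finite positive constant times $N^{-mj}$. Using \eqref{sizes}, we obtain
\begin{equation}\label{zero}
\begin{split}
\|\Theta^me^\phi u\|&\leq C\Big(\|e^\phi Pu\|+\|N^me^\phi u\|+\sum_{|\alpha|\leq2m}\|N^{-m}e^\phi\partial_x^\alpha u\|\Big)\\
&\leq C\|e^\phi Pu\|+C\tau^{-m/2}\mathcal S.
\end{split}
\end{equation}

To recover the derivatives, observe that $\rho\leq r/\tau$, $|\nabla\rho|\leq C/\tau$ and $|\nabla\phi|+|\nabla\log\Theta|\leq C/\rho$. For large $\tau$, each of $\rho$, $\Theta$ and $e^\phi$ is therefore comparable on the ball $\{|x-x_0|<2\rho(x_0)\}$ to its value at $x_0$. Apply \eqref{interior} to $P$, with center $(t_0,x_0)$ and radius $\rho(x_0)$. Square it, multiply by $(\Theta^{2m}e^{2\phi}\rho^{-n-2m})(x_0)$, and integrate over $(t_0,x_0)\in\R\times(B_{2R}\setminus\{0\})$. Fubini's theorem gives
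\begin{equation*}
\mathcal S\leq C\|\Theta^m\rho^{2m}e^\phi Pu\|+C\|\Theta^me^\phi u\|.
\end{equation*}
Together with $\Theta\rho^2\leq1$ and \eqref{zero}, this yields $\mathcal S\leq C\|e^\phi Pu\|$ for large $\tau$, with a structural constant $C$.

Finally, if $|\alpha|\leq\frac{3m}2$, then $\Theta^m\rho^{|\alpha|}\geq(\Theta\rho^{3/2})^m\geq R^{-m/3}$ in $B_R$. Hence $\|e^\phi(\widetilde P-P)u\|\leq CMR^{m/3}\mathcal S$, which is absorbed when $R$ is small.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec4}

We first deduce a three cylinder inequality. Write $\|u\|_{T,r}$ for the norm of $L^2((-T,T)\times B_r)$. It is important that the radius $R$ below does not depend on $T$.

\begin{proposition}\label{propthree}
Let $L$ be normalized, let $R$ be as in Lemma \ref{lemcarl}, and let $T>0$. There are $c,C,\tau_1>0$ such that every square integrable solution of \eqref{ineq} in $(-2T,2T)\times B_R$ satisfies
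\begin{equation}\label{three}
\|u\|_{T/2,R/4}\leq e^{C\tau\epsilon^{-\gamma}}\|u\|_{2T,\epsilon}+Ce^{-c\tau}\|u\|_{2T,R},\qquad0<\epsilon<R/4,\ \tau\geq\tau_1.
\end{equation}
\end{proposition}

\begin{proof}
Write \eqref{ineq} as $\widetilde Pu=0$. Let $\sigma(t)=\exp(-T^2/(T^2-t^2))$ for $|t|<T$, and $\sigma(t)=0$ otherwise. Then $|\sigma'|\leq2T^{-1}\sigma|\log\sigma|^2$ for $|t|<T$. Where $|\log\sigma|\leq2N$, this gives $|\sigma'|\leq CN^2\sigma$. Elsewhere it gives $|\sigma'|\leq C\sigma^{1/2}\leq Ce^{-N}\leq Ce^{-\phi}$. Since $m\geq2$, \eqref{sizes} shows that in both cases
\begin{equation}\label{timecut}
e^\phi|\sigma'|\leq C\tau^{-m/2}\Theta^me^\phi\sigma+C.
\end{equation}

Choose a smooth $0\leq\chi(x)\leq1$ which is supported in $\{\epsilon/4\leq|x|\leq3R/4\}$, equals $1$ on $\{\epsilon/2\leq|x|\leq R/2\}$, and satisfies $|\partial^\alpha\chi|\leq C_\alpha|x|^{-|\alpha|}$. By Lemma \ref{lemreg} we may apply \eqref{carl} to $\sigma\chi u$, and
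\begin{equation*}
\widetilde P(\sigma\chi u)=\sigma'\chi u+\sigma[\widetilde P,\chi]u.
\end{equation*}
The commutator term is supported in an inner and an outer shell. Cover them by cylinders of radii comparable to $\epsilon$ and to $R$ respectively, whose doubles have bounded overlap, and use \eqref{interior}. The norm of this term is then at most $C\epsilon^{-2m}\|u\|_{2T,\epsilon}$ on the inner shell and $C\|u\|_{2T,R}$ on the outer one. The contribution of the first term in \eqref{timecut} is absorbed for large $\tau$. As $\varphi$ is nonnegative and decreasing, we get
\begin{equation*}
\|\Theta^me^\phi\sigma\chi u\|\leq C\epsilon^{-2m}e^{\tau\varphi(\epsilon/4)}\|u\|_{2T,\epsilon}+Ce^{\tau\varphi(R/2)}\|u\|_{2T,R}.
\end{equation*}
On $\{|t|<T/2,\ \epsilon/2<|x|<R/4\}$ we have $\Theta^me^\phi\sigma\chi\geq ce^{\tau\varphi(R/4)}$. Dividing by this number and adding $\|u\|_{T/2,\epsilon/2}$ to both sides gives \eqref{three}.
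\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $t_0\in I$. For $t$ in a short compact interval around $t_0$, put
\begin{equation*}
H(t)=\big(a_{jk}(t,z(t))\big)^{1/2},\qquad\tilde u(t-t_0,y)=u(t,z(t)+H(t)y).
\end{equation*}
This change of variables is bi-Lipschitz and affine in $y$. It turns $L$ into an operator which is normalized once its coefficients are continued as constants in $t$ outside the interval. It changes $\partial_t$ by a first order operator in $y$ with bounded coefficients. So $\tilde u$ solves an inequality of the form \eqref{ineq}, and Proposition \ref{propthree} applies to it for all small $T$.

We first use this with constant curves $z\equiv x_0$. Consider the open set
\begin{equation*}
G_0=\{x\in G;\ (t_0,x)\notin\supp u\}.
\end{equation*}
If $x_0\in G_0$, then $\|\tilde u\|_{2T,\epsilon}=0$ for some small $T$ and $\epsilon$. Letting $\tau\to\infty$ in \eqref{three} gives $\|\tilde u\|_{T/2,R/4}=0$. Hence $G_0$ contains a ball around $x_0$ whose radius is bounded below when $x_0$ stays in a compact subset of $G$. It follows that $G_0$ is closed in $G$, so it is either empty or all of $G$.

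Since $u\not\equiv0$, we can choose $t_0$ for which $G_0$ is empty. Then $(t_0,z(t_0))\in\supp u$ for the given curve $z$. Changing variables along this curve, we have $\|\tilde u\|_{T/2,R/4}>0$. Fix $\tau$ so large that the last term of \eqref{three} is at most half of this number. We obtain
\begin{equation*}
\|\tilde u\|_{2T,\epsilon}\geq\tfrac12e^{-C\tau\epsilon^{-\gamma}}\|\tilde u\|_{T/2,R/4},\qquad0<\epsilon<R/4.
\end{equation*}
As $H$ and $H^{-1}$ are bounded, this proves \eqref{lower} for small $r$. The remaining $r$ follow by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to treat $n=2$, because an example in the variables $(x_1,x_2)$ is also an example in $\R^n$. Use polar coordinates $(r,\vartheta)$, and put $s=-\log r$ and $\xi=r^{-\gamma}=e^{\gamma s}$. Then $\Delta_x=e^{2s}(\partial_s^2+\partial_\vartheta^2)$.

\emph{Step 1: exact solutions.} Let
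\begin{equation*}
W(s)=\big(1-e^{i\theta}\cos\theta\,e^{-2s}\big)^{1/2},\qquad\re W>0,
\end{equation*}
and $a_0=\re W(0)$. We have $W'=W^{-1}-W$ and $|W(0)|^2=|e^{-i\theta}-\cos\theta|=\sin\theta$. Therefore $\re W'(0)=(|W(0)|^{-2}-1)a_0=\gamma a_0$, and so
\begin{equation}\label{tangent}
\re W(s)=a_0e^{\gamma s}+O(s^2),\qquad s\to0.
\end{equation}
Define $s_k$ by $e^{\gamma s_k}=k^3$, and set
\begin{equation*}
\ell_k=[\beta_kk^3],\qquad\lambda_k=\ell_k^2e^{2s_k}e^{i\theta}\cos\theta,\qquad W_k(s)=\ell_kW(s-s_k).
\end{equation*}
Then $W_k^2=\ell_k^2-\lambda_ke^{-2s}$. On $J_k=[s_{k-1},s_{k+1}]$ we have $|s-s_k|\leq C/k$, so \eqref{tangent} gives
\begin{equation*}
\re W_k=a_0\beta_ke^{\gamma s}+O(k),\qquad|W_k'|\leq C\re W_k.
\end{equation*}
For large $k$, Lemma \ref{lemode} provides a solution of $f_k''=W_k^2f_k$ with $f_k'/f_k=-W_k+O(1)$ on $J_k$. Since $J_k$ has length $O(1/k)$, a constant multiple of $f_k$, still denoted by $f_k$, satisfies
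\begin{equation*}
\log|f_k|=-a\beta_k\xi+O(1)\quad\text{on }J_k,\qquad a=a_0/\gamma.
\end{equation*}
Put
\begin{equation*}
U_k=\exp(-\lambda_k^mt+i\ell_k\vartheta)f_k(s).
\end{equation*}
Then $-\Delta_xU_k=\lambda_kU_k$, and so $P_pU_k=0$. Because $m\theta=\pi/2$, the number $\lambda_k^m$ is purely imaginary, and \eqref{size} holds. The equation $(f_k'/f_k)'=W_k^2-(f_k'/f_k)^2$ shows inductively that each derivative of $f_k'/f_k$ is polynomially bounded in $k$ on $J_k$. So are $\ell_k$, $\lambda_k$ and $1/r$. Thus Lemma \ref{lemglue} applies with $\mathcal P=P_p$. Let $U$ be the resulting function. We extend it to all $r>0$ by continuing $f_{k_0}$ to $s\leq s_{k_0}$ as a solution of its linear equation.

\emph{Step 2: a real potential.} We correct $\re U$ so that it divides its image under $P_p$. On $S_k$ write $c_kU_k=Fe^{i\Psi}$ with $F>0$, and define real functions $q,h$ by
\begin{equation*}
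\re U=Fq,\qquad P_p\re U=Fh.
\end{equation*}
The functions $\nabla_{t,x}F/F$ and $q$ are moderate. By Lemma \ref{lemglue}, $q-\cos\Psi$ and $h$ are negligible, and $h$ is supported in $\{|\xi-k^3|\leq k^2/2\}$. Since $r^{-1}\partial_\vartheta\Psi=\ell_k/r\geq1$, we have $|\nabla_xq|\geq|\sin\Psi|-o(1)$. Hence $D=q^2+|\nabla_xq|^2\geq\frac12$ if $k_0$ is large. The function
\begin{equation*}
b=\frac{(-1)^{m+1}h}{(2m)!\,D^m}
\end{equation*}
is then negligible, and we may assume that $|bq^{2m-1}|\leq\frac12$. Define
\begin{equation*}
u=F(q+bq^{2m})\quad\text{on each }S_k,\qquad u=\re U\quad\text{elsewhere}.
\end{equation*}
Expand $P_p(Fbq^{2m})$ by Leibniz' rule. Every term retains an undifferentiated factor $q$, except those in which each of the $2m$ factors $q$ receives exactly one spatial derivative. Thus
\begin{equation*}
P_p(Fbq^{2m})=(-1)^m(2m)!\,Fb\,|\nabla_xq|^{2m}+Fqh_1,
\end{equation*}
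and consequently
\begin{equation*}
P_pu=Fh\big(1-(1-q^2/D)^m\big)+Fqh_1=Fqh_2,
\end{equation*}
where $h_1,h_2$ are real, negligible and supported in $\supp h$. So $P_pu=Vu$ for $r>0$, with
\begin{equation*}
V=\frac{h_2}{1+bq^{2m-1}}\quad\text{on each }S_k,\qquad V=0\quad\text{elsewhere}.
\end{equation*}
The function $V$ is smooth for $r>0$ and negligible on the sets $S_k$, where $r\asymp k^{-3/\gamma}$. The function $u$ and each of its derivatives are $O(\exp(-\frac a2r^{-\gamma}))$ as $r\to0$, uniformly in $t$. Hence both extend smoothly by zero to $r=0$, and $V$ is bounded together with all its derivatives. Also $u(t,\cdot)\not\equiv0$, since $u=\re U_{k_0}$ where $\xi\leq k_0^3$.

Finally, for small $\epsilon>0$, a constant multiple of $u(\epsilon^{2m}t,\epsilon x)$ satisfies the asserted bound with the given $K$. Its potential is $\epsilon^{2m}V(\epsilon^{2m}t,\epsilon x)$.
\end{proof}

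\section{Local unique continuation and its limitations}\label{sec5}

Theorem \ref{thm1} contains the following weak and local unique continuation properties.

\begin{corollary}\label{cor}
Let $u$ solve \eqref{ineq} in an open set $X$, and let $(t_0,x_0)\in X$.
\begin{itemize}
\item[(i)] If $u$ vanishes near $(t_0,x_0)$, then it vanishes near every point of the connected component of $X\cap\{t=t_0\}$ which contains $(t_0,x_0)$.
\item[(ii)] Let $\psi\in C^1(X)$ be real, with $\psi(t_0,x_0)=0$ and $\nabla_x\psi(t_0,x_0)\neq0$. If $u=0$ in $\{\psi>0\}$, then $u$ vanishes near $(t_0,x_0)$.
\end{itemize}
\end{corollary}

\begin{proof}
Given $(t_0,x_1)$ in that component, choose a connected open $G$ containing $x_0$ and $x_1$, and an interval $I\ni t_0$, with $I\times G\subset X$. If $I$ is short, then $u$ vanishes on a tube around $I\times\{x_0\}$, and Theorem \ref{thm1} gives $u=0$ in $I\times G$. This proves (i). Part (ii) follows, because $\{\psi>0\}$ contains points $(t_0,x)$ with $x$ arbitrarily close to $x_0$.
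\end{proof}

From now on we also allow $m=1$. The next result shows that the Schr\"odinger analogue of Corollary \ref{cor} fails even for a hyperplane, so a global hypothesis is necessary in \cite[Theorem 1.2]{H}. Examples of this kind for $m=1$ go back to Lascar and Zuily \cite{LZ}. For quasi-homogeneous operators and strictly non-pseudoconvex surfaces, see \cite{KO}.

\begin{proposition}\label{propschr}
Let $m\geq1$ and $n\geq2$. For some $B>0$ there are smooth complex functions $u,V$ on $\{(t,x);\ |x_1|<1,\ |x_n|<B\}$, with $V$ bounded, such that $P_su=Vu$, $u=0$ for $x_n>0$, and $0\in\supp u$.
\end{proposition}

\begin{proof}
Put $y=-x_n$, and let $\xi=1/y$ on $\{|x_1|<1,\ 0<y<1\}$. On the set $\Omega_k$ of Lemma \ref{lemglue} we use the conformal coordinates
\begin{equation*}
s+i\vartheta=k^6\log\big(1+k^{-6}(y+ix_1)\big).
\end{equation*}
Then $\partial_y^2+\partial_{x_1}^2=e^{-2s/k^6}(\partial_s^2+\partial_\vartheta^2)$ and $s=y+O(k^{-6})$. In particular $1/s=\xi+O(1)$, and $s$ lies in an interval $J_k=\{|s-k^{-3}|\leq Ck^{-4}\}$. For large $k$, define $W_k>0$ on $J_k$ and constants $\ell_k,\lambda_k>0$ by
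\begin{equation*}
W_k^2=\beta_k^2k^{12}\Big(1-2k^9\big(e^{2(s-k^{-3})/k^6}-1\big)\Big)=\ell_k^2-\lambda_ke^{2s/k^6}.
\end{equation*}
With $\epsilon=k^3s-1=O(1/k)$, both $W_k^2$ and $\beta_k^2s^{-4}$ are of the form $\beta_k^2k^{12}(1-4\epsilon+O(\epsilon^2))$. Hence $W_k=\beta_ks^{-2}+O(k^4)$. Also $|W_k'|\leq Ck^3W_k$. Lemma \ref{lemode} gives a solution of $f_k''=W_k^2f_k$ with $f_k'/f_k=W_k+O(k^3)$, and after normalization
\begin{equation*}
\log|f_k|=-\beta_k/s+O(1)=-\beta_k\xi+O(1).
\end{equation*}
The functions $U_k=\exp(-i\lambda_k^mt+i\ell_k\vartheta)f_k(s)$ satisfy $-\Delta_xU_k=\lambda_kU_k$ and $P_sU_k=0$. As in the proof of Theorem \ref{thm2}, their logarithmic derivatives are moderate. Let $u$ be the function given by Lemma \ref{lemglue} with $a=1$. For large $k_0$ it has no zero on the sets $S_k$. Put $V=P_su/u$ on these sets, where it is negligible, and $V=0$ elsewhere. Both $u$ and $V$ extend smoothly by zero to $y\leq0$, and we take $B=k_0^{-3}$.
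\end{proof}

We end with the lower order terms. Part (i) below is an example in the spirit of Pli\'s \cite{Pl}, adapted to the global setting of \cite{H}. Being independent of $t$, it applies to both $P_p$ and $P_s$.

\begin{proposition}\label{proporder}
Let $m\geq1$ and $n\geq2$, and let $X$ be the slab \eqref{slab} with $B$ small. Each of the following properties is satisfied by some nonzero $u\in C^\infty(X)$ which vanishes for $x_n>0$ and belongs to $L^2(X)$ together with all its derivatives:
\begin{itemize}
\item[(i)] $\partial_tu=0$ and $|\Delta_x^mu|\leq C\sum_{|\alpha|=[\frac{3m}2]+1}|\partial_x^\alpha u|$;
\item[(ii)] $|P_su|\leq C\sum_{|\alpha|\leq2m-1}|\partial_x^\alpha u|$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $y=-x_n$ and $E(x')=\exp(-(1+|x'|^2)^{1/2})$, so that $|\partial^\alpha E^{\pm1}|\leq C_\alpha E^{\pm1}$. We define $u$ for $y>0$. In both cases each derivative of $u$ is $O(y^lE)$ for all $l$, so the extension by zero is smooth and has the stated integrability.

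(i) Choose $0\leq\chi\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\chi(\cdot-l)=1$. Let $\chi_l=\chi(y^{-m}-l)$, $\lambda_l=l^{2+1/m}$, $\Phi=-y^{-2m}/(2m)$, and
\begin{equation*}
u=\sum_{l\geq1}e^{\lambda_l(y+i(-1)^lx_1)}h_l,\qquad h_l=E\chi_le^{\Phi-\lambda_ly}.
\end{equation*}
In the layer $k\leq y^{-m}\leq k+1$, only $l=k,k+1$ contribute. There, with $d=\lambda_k/k$, we have $\Phi'-\lambda_l=O(d)$, $\Phi^{(p)}=O(d^p)$ for $p\geq2$, and $\partial_y^p\chi_l=O(d^p)$. Hence $|\partial_x^\alpha h_l|\leq C_\alpha d^{|\alpha|}Ee^{\Phi-\lambda_ly}$. The exponential factors are harmonic, so
\begin{equation*}
|\Delta_x^mu|\leq C(\lambda_kd)^mEe^\Phi=C\lambda_k^{2m}k^{-m}Ee^\Phi\leq C\lambda_k^jEe^\Phi,\qquad j=[\tfrac{3m}2]+1.
\end{equation*}
The last step uses $2m-j\leq\frac{m-1}2$ and $(2+\frac1m)\frac{m-1}2\leq m$. At a given point of the layer, choose $l$ with $\chi_l\geq\frac12$. The operator $Z=\partial_y-i(-1)^l\partial_{x_1}$ multiplies the $l$-th exponential by $2\lambda_l$ and annihilates the adjacent ones. Therefore
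\begin{equation*}
|Z^ju|\geq\big(\tfrac12(2\lambda_l)^j-C\lambda_k^j/k\big)Ee^\Phi\geq\lambda_k^jEe^\Phi
\end{equation*}
for large $k$, that is, for small $y$. This proves (i).

(ii) Choose a smooth nondecreasing $\psi$ which equals $0$ near $0$ and $1$ near $1$, with $\psi(s)=s$ on $[\frac14,\frac34]$. Let
\begin{equation*}
v_k=2^{-k}k^{4-8m}\exp\big(i(k^4x_1-k^{8m}t)\big),
\end{equation*}
so that $P_sv_k=0$ and $|\partial_{x_1}^{2m-1}v_k|=2^{-k}$. For $\frac1{k+1}\leq y\leq\frac1k$, put $s=k(k+1)y-k$ and
\begin{equation*}
v=\psi(s)v_k+(1-\psi(s))v_{k+1}.
\end{equation*}
For a function $f(y)$ we have $P_s(fv_k)=v_k\big((k^8-\partial_y^2)^m-k^{8m}\big)f$. It follows that $|P_sv|\leq C2^{-k}$, and that $P_sv=0$ for $\frac14\leq s\leq\frac34$. For the other values of $s$,
\begin{equation*}
|\partial_{x_1}^{2m-1}v|\geq2^{-k-1}|3\psi(s)-1|\geq2^{-k-3}.
\end{equation*}
Thus $|P_sv|\leq C|\partial_{x_1}^{2m-1}v|$. The commutator $[P_s,E]$ is an operator of order $2m-1$ in $x$ with coefficients $O(E)$, so $u=Ev$ satisfies (ii).
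\end{proof}

Combined with \cite[Theorems 1.1 and 1.2]{H}, this determines for $n\geq2$ the largest $j$ for which the hyperplane theorems admit all spatial derivatives of order at most $j$. It is $[\frac{3m}2]$ for $P_p$, and $\min\{[\frac{3m}2],2m-2\}$ for $P_s$.

\end{document}
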